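# The Ground Axiom and the uniqueness of elementary embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that any two extender embeddings of $V$ into the same inner model agree on a ground of $V$. Hence the Ground Axiom alone implies the uniqueness of ultrapower and extender embeddings. Goldberg had obtained uniqueness from the Ground Axiom together with a proper class of large cardinals, and asked whether the large cardinals are needed. For arbitrary class embeddings, we replace his proper class of strongly compact cardinals by the eventual singular cardinals hypothesis. The results also hold for generic embeddings. The proof extends the fixed-point and stationary-set argument of Woodin and Hamkins–Kirmayer–Perlmutter from one embedding to two.

## 1. Introduction

Does an inner model $M$ determine the elementary embedding $j:V\to M$?

A *ground* is an inner model $W$ of ZFC such that $V$ is a set-forcing extension of $W$. The *mantle* is the intersection of all grounds. The *Ground Axiom* (GA) of Hamkins and Reitz [R] says that $V$ is the only ground.

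An elementary embedding $j:W\to M$ is an *extender embedding* if there is $A\in W$ such that every element of $M$ has the form $j(f)(a)$, where $f\in W$ is a function on $A$ and $a\in j(A)$. This includes well-founded ultrapowers by ultrafilters, by short or long extenders, and by generic ultrafilters.

*Eventual SCH* says that $2^\lambda=\lambda^+$ for all sufficiently large strong limit cardinals $\lambda$ of cofinality $\omega$.

### Previous results

- Hamkins, Kirmayer and Perlmutter [HKP], extending work of Kunen and Woodin, proved that there is no nontrivial elementary embedding between two grounds.
- Woodin showed by forcing that distinct normal measures can have the same ultrapower. He also showed that $V=\mathrm{HOD}$ implies uniqueness. Both results appear in [G, §3].
- Goldberg [G] proved that any two elementary embeddings $V\to M$ agree on the ordinals. He proved uniqueness under the Ultrapower Axiom, and for critical points above an extendible cardinal.
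- Goldberg [G] also proved uniqueness from **GA and a proper class of strongly compact cardinals**. For ultrapower embeddings, he proved it from **GA and a proper class of strong cardinals**.
- Benhamou and Goldberg [BG] forced further failures of uniqueness, including a non-rigid ultrapower. They also showed that the Weak Ultrapower Axiom does not imply the Ultrapower Axiom.

To my knowledge, Goldberg's two theorems are the best previous results from GA. In the introduction to [G] he raises the problem of removing the large cardinals: "it seems unlikely, but it could be that the Ground Axiom alone suffices to prove the result."

### New results

**Theorem 1.** Let $W_0,W_1$ be grounds, let $M$ be an inner model, and let $j_0:W_0\to M$ and $j_1:W_1\to M$ be elementary.

1. The embeddings agree on the ordinals.
2. Suppose that both are extender embeddings, or that eventual SCH holds. Then they agree on some ground $W\subseteq W_0\cap W_1$. In particular, they agree on the mantle.

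Part 2 is the main result, and is new already for $W_0=W_1=V$. Part 1 is a common generalization of Goldberg's theorem on ordinals and the theorem of [HKP], which is the case where $j_1$ is the identity.

**Theorem 2.** Assume GA.

1. Any two extender embeddings of $V$ into the same inner model are equal. In particular, countably complete ultrafilters with the same ultrapower are isomorphic, and normal measures with the same ultrapower are equal.
2. If eventual SCH holds, any two elementary embeddings of $V$ into the same inner model are equal.

Both uniqueness statements also hold for embeddings and targets that exist in a set-forcing extension of $V$.

Part 1 settles Goldberg's problem for extender embeddings, with no further hypothesis. Part 2 removes the large cardinals in general: GA together with GCH suffices. By Solovay's theorem [S], so does GA together with a single strongly compact cardinal. I do not know whether eventual SCH can be dropped from part 2. Section 7 weakens it considerably.

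The next theorem shows that every failure of uniqueness for ultrapowers arises as in Woodin's example, from two lifts of one embedding that differ by an automorphism of the forcing.

**Theorem 3.** Let $j_0,j_1:V\to M$ be the ultrapower embeddings of two countably complete ultrafilters on an infinite cardinal $\delta$. Then $V=W[G]$, for a ground $W$ and a generic ultrafilter $G$ on a $\delta^+$-c.c. complete Boolean algebra $\mathbb B$ of $W$, such that:

- $j_0$ and $j_1$ restrict to the same elementary embedding $j:W\to N$;
- $M=N[j_0(G)]=N[j_1(G)]$;
- some automorphism of $j(\mathbb B)$ belonging to $N$ maps $j_0(G)$ onto $j_1(G)$.

### Method

The argument of [HKP] has two steps. First, a closure point of an embedding is a fixed point if its cofinality is fixed. Second, a partition into stationary sets turns these fixed points into information about all smaller ordinals.

We apply the first step to binary relations with small sections, closing off under two embeddings in turn. This covers every function on the ordinals by a narrow relation on which the embeddings agree (§3). The second step then gives agreement on the ordinals (§4). Finally, the method of Usuba [U] assembles the narrow relations into a ground (§5).

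### Conventions and quoted results

As in [HKP], we work in Gödel–Bernays set theory with choice for sets. The statements about extender embeddings can be read in ZFC. Cardinalities and successors are computed in $V$ unless indicated otherwise.

We use standard material from [J], including Ulam's splitting theorem, Silver's theorem on singular cardinals, and the intermediate model theorem. We also use the following four results.

- **Usuba [U].** Any two grounds contain a common ground.
- **Laver [L], Woodin.** Every ground is definable from a parameter.
- **Bukovský [B].** Let $W$ be an inner model of ZFC and let $\kappa$ be regular and uncountable. Suppose that for every $f:\alpha\to\mathrm{Ord}$ there is a function $H\in W$ with $f(\xi)\in H(\xi)$ and $|H(\xi)|^W<\kappa$ for all $\xi<\alpha$. Then $V$ is a $\kappa$-c.c. set-forcing extension of $W$.
- **Vopěnka–Hájek** (see [Gr, §3.5]). If $H_0,H_1$ are $N$-generic ultrafilters on a complete Boolean algebra of $N$ and $N[H_0]=N[H_1]$, then some automorphism of the algebra in $N$ maps $H_0$ onto $H_1$.

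## 2. Fixed points

Fix $W_0,W_1,M,j_0,j_1$ as in Theorem 1. Choose a ground $R\subseteq W_0\cap W_1$. Choose an infinite cardinal $\pi$ such that $V$ is a generic extension of $R$ by a poset of $R$-cardinality at most $\pi$. If $W_0=W_1=V$, take $R=V$ and $\pi=\omega$.

We use three standard facts about small forcing.

- **(F1)** The models $R,W_0,W_1,V$ have the same cardinals, regular cardinals and continuum function above $\pi$. For regular $\tau>\pi$, they have the same ordinals of cofinality $\tau$.
- **(F2)** If $X,Y\in R$ and $h:X\to Y$, there is a function $H\in R$ with $h(x)\in H(x)\subseteq Y$ and $|H(x)|\le\pi$ for all $x\in X$.
- **(F3)** Let $\rho>\pi$ be regular. Every club in $\rho$ contains a club in $R$, and every unbounded subset of $\rho$ has an unbounded subset in $R$. In particular, the four models agree about the stationarity of subsets of $\rho$ that lie in $R$.

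Call an ordinal *fixed* if both $j_0$ and $j_1$ fix it. Let $C$ be the closed unbounded class of limit ordinals closed under both embeddings. The following lemma collects the fixed-point arguments of [HKP, §§2–3].

**Lemma 4.**

(a) If $\beta\in C$ and $\mathrm{cf}^R(\beta)$ is fixed, then $\beta$ is fixed. This applies in particular when $\mathrm{cf}^R(\beta)=\omega$.

(b) If a cardinal $\mu\ge\pi$ is fixed, then $\mu^+$ is fixed and $C\cap\mu^+$ is club in $\mu^+$.

(c) Every closed unbounded class contains arbitrarily large ordinals of $R$-cofinality $\omega$.

Consequently there are arbitrarily large fixed strong limit cardinals, and arbitrarily large fixed regular cardinals.

*Proof.* (a) Let $\tau=\mathrm{cf}^R(\beta)$, and let $c:\tau\to\beta$ be an increasing cofinal map in $R$. Then $j_i(c):\tau\to j_i(\beta)$ is increasing and cofinal. For $\xi<\tau$,
$$j_i(c)(\xi)\le j_i(c)(j_i(\xi))=j_i(c(\xi))<\beta .$$
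So $j_i(\beta)=\beta$.

(b) By (F1), $j_i(\mu^+)=(\mu^+)^M\le\mu^+$. Thus $\mu^+$ is fixed, and both embeddings map it into itself. Their closure points in $\mu^+$ therefore form a club.

(c) Given a tail of the class, take a limit point $\gamma$ of it with cofinality $\pi^+$. Let $c:\pi^+\to\gamma$ be a continuous increasing cofinal map in $R$. By (F3), the preimage of the tail under $c$ contains a club in $R$. If $\xi$ is the $\omega$-th element of that club, then $c(\xi)$ lies in the tail and has $R$-cofinality $\omega$.

For the last assertion, apply (c) to the strong limit cardinals in $C$, and then use (a) and (b). ∎

## 3. Relations on which the embeddings agree

For a cardinal $\theta\ge\pi$, a *$\theta$-slalom* is a set $F$ of pairs of ordinals all of whose sections
$$F_\beta=\{\xi:(\beta,\xi)\in F\}$$
have size at most $\theta$. By (F1), this notion is absolute between our four models.

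Every $\theta$-slalom is contained in a $\theta$-slalom belonging to $R$. Indeed, if $F\subseteq\chi\times\chi$, choose $h:\chi\times\theta\to\chi$ with $F_\beta\subseteq h[\{\beta\}\times\theta]$ for all $\beta$, and apply (F2).

Consider the following property of the pair $j_0,j_1$.

> **Cov$(\theta)$.** For every $\theta$-slalom $F\in R$ there is a $\theta$-slalom $F'\in R$ such that $j_0(F)\subseteq j_1(F')$ and $j_1(F)\subseteq j_0(F')$.

The next lemma is the analogue for slaloms of Lemma 4(a).

**Lemma 5.** If Cov$(\theta)$ holds, then every $\theta$-slalom is contained in a $\theta$-slalom $F^*\in R$ with $j_0(F^*)=j_1(F^*)$.

*Proof.* Enlarge the given slalom to a $\theta$-slalom $F^0\in R$. Choose a fixed $\chi$ with $F^0\subseteq\chi\times\chi$. Let $\mathcal S\in R$ be the set of $\theta$-slaloms in $R$ contained in $\chi\times\chi$.

For each $F\in\mathcal S$, choose $F'$ as in Cov$(\theta)$. Since $\chi$ is fixed, we may intersect $F'$ with $\chi\times\chi$ and so assume $F'\in\mathcal S$. Apply (F2) to the map $F\mapsto F'$ to obtain $H\in R$, and put
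$$\Psi(F)=F\cup\bigcup H(F).$$
Then $\Psi:\mathcal S\to\mathcal S$ belongs to $R$, and $\Psi(F)\supseteq F\cup F'$.

Let $F^{n+1}=\Psi(F^n)$ and $F^*=\bigcup_{n<\omega}F^n$. The sequence $\langle F^n:n<\omega\rangle$ is in $R$. Hence $F^*\in\mathcal S$, and
$$j_i(F^*)=\bigcup_{n<\omega}j_i(F^n)\qquad(i=0,1).$$
Since $j_i(F^n)\subseteq j_{1-i}(F^{n+1})$ for both $i$, the two unions are equal. ∎

We now verify Cov$(\theta)$ in the two cases of Theorem 1(2). Say that $y\in M$ is *$\theta$-captured by $j_i$* if $y\in j_i(X)$ for some $X\in W_i$ with $|X|\le\theta$.

**Lemma 6.** Let $\theta\ge\pi$ be a cardinal with $j_0(\theta)=j_1(\theta)$, and let $F\in R$ be a $\theta$-slalom. Suppose that $j_{1-i}(F)$ is $\theta$-captured by $j_i$ for $i=0,1$. Then there is an $F'$ as required in Cov$(\theta)$.

*Proof.* Take $X\in W_1$ of size at most $\theta$ with $j_0(F)\in j_1(X)$. In $M$, the set $j_0(F)$ is a $j_1(\theta)$-slalom, because $j_0(\theta)=j_1(\theta)$. So we may discard the members of $X$ that are not $\theta$-slaloms.

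Now $\bigcup X$ is a $\theta$-slalom, so it is contained in a $\theta$-slalom $E\in R$. Thus
$$j_0(F)\subseteq j_1\big(\textstyle\bigcup X\big)\subseteq j_1(E).$$
Symmetrically, $j_1(F)\subseteq j_0(E')$ for some $\theta$-slalom $E'\in R$. Let $F'=E\cup E'$. ∎

**Corollary 7.** Suppose $j_0,j_1$ are extender embeddings, witnessed by sets $A_0,A_1$. Then Cov$(\theta)$ holds for every cardinal $\theta\ge\max(\pi,|A_0|,|A_1|)$ with $j_0(\theta)=j_1(\theta)$. In particular, it holds for some $\theta$.

*Proof.* We have $j_i(f)(a)\in j_i(\operatorname{ran}f)$. So every element of $M$ is $\theta$-captured by both embeddings, and Lemma 6 applies. Lemma 4 supplies such a $\theta$. ∎

The use of cardinal arithmetic in the next lemma is adapted from [G, §3.2].

**Lemma 8.** Suppose Cov$(\theta)$ fails for every cardinal $\theta\ge\pi$. Then there is a closed unbounded class $D\subseteq C$ of strong limit cardinals such that, for each $\lambda\in D$, some cardinal in $[\lambda,2^\lambda]$ is not fixed.

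*Proof.* Call a subset of $\lambda\times\lambda$ *bounded* if it is contained in $\chi\times\chi$ for some $\chi<\lambda$. Let $D$ consist of the $\lambda>\pi$ such that:

- $\lambda$ is a limit of fixed strong limit cardinals;
- for each cardinal $\theta\in[\pi,\lambda)$, some counterexample to Cov$(\theta)$ is a bounded subset of $\lambda\times\lambda$.

This class is closed unbounded and contained in $C$. Suppose, towards a contradiction, that $\lambda\in D$ and all cardinals in $[\lambda,2^\lambda]$ are fixed.

*Step 1. There is a function $e\in R$ on $\lambda$, with values in $\mathcal P(\lambda\times\lambda)$, such that every bounded subset of $\lambda\times\lambda$ in $R$ equals $e(\beta)$ for some fixed $\beta$.*

Work in $R$. For each strong limit cardinal $\mu\in(\pi,\lambda)$, there are $\mu$ bounded subsets of $\mu\times\mu$. By Ulam's theorem, we can define $e$ on $[\mu,\mu^+)$ so that each of them is the value of $e$ on a stationary set of ordinals of cofinality $\omega$. Let $e$ take the value $\emptyset$ elsewhere.

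Return to $V$, and let $F\in R$ be a bounded subset of $\lambda\times\lambda$. Choose a fixed strong limit cardinal $\mu\in(\pi,\lambda)$ with $F$ bounded in $\mu\times\mu$. By (F3) and Lemma 4(b), some $\beta\in C\cap\mu^+$ has $R$-cofinality $\omega$ and satisfies $e(\beta)=F$. This $\beta$ is fixed by Lemma 4(a).

*Step 2. Let $Z=\{(\beta,\xi,\eta):(\xi,\eta)\in e(\beta)\}\subseteq\lambda^3$. For some $\theta<\lambda$, the set $j_{1-i}(Z)$ is $\theta$-captured by $j_i$ for $i=0,1$.*

Since $\lambda$ is fixed, $j_{1-i}(Z)\in j_i(\mathcal P(\lambda^3)^{W_i})$. Choose $X_i\subseteq\mathcal P(\lambda^3)$ in $W_i$, of least possible $W_i$-cardinality $\nu$, with $j_{1-i}(Z)\in j_i(X_i)$. Then $\nu\le2^\lambda$.

Suppose $\nu\ge\lambda$. Then $\nu$ is fixed. Take a bijection $x:\nu\to X_i$ in $W_i$. We have $j_{1-i}(Z)=j_i(x)(\xi)$ for some $\xi<\nu$. Since $\xi<j_i(\xi+1)$, it follows that $j_{1-i}(Z)\in j_i(x[\xi+1])$. This contradicts the minimality of $\nu$. So $|X_i|<\lambda$ for both $i$.

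*Step 3.* Choose a fixed cardinal $\theta<\lambda$ above $\pi$, $|X_0|$ and $|X_1|$. Let $F$ be a counterexample to Cov$(\theta)$ that is bounded in $\lambda\times\lambda$. By Step 1, $F=e(\beta)$ for some fixed $\beta$.

For $Y\subseteq\lambda^3$, write $Y_\beta=\{(\xi,\eta):(\beta,\xi,\eta)\in Y\}$. Because $\beta$ is fixed by both embeddings,
$$j_{1-i}(F)=\big(j_{1-i}(Z)\big)_\beta\in j_i\big(\{Y_\beta:Y\in X_i\}\big).$$
Thus $j_{1-i}(F)$ is $\theta$-captured by $j_i$ for both $i$. By Lemma 6, $F$ is not a counterexample, a contradiction. ∎

**Corollary 9.** Eventual SCH implies Cov$(\theta)$ for some $\theta$.

*Proof.* Otherwise take $D$ from Lemma 8, and choose a sufficiently large $\lambda\in D$ of $R$-cofinality $\omega$. By Lemma 4, both $\lambda$ and $2^\lambda=\lambda^+$ are fixed. This contradicts the choice of $D$. ∎

## 4. The stationary-set argument

**Proposition 10.** If Cov$(\theta)$ holds for some $\theta$, then $j_0$ and $j_1$ agree on the ordinals.

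*Proof.* Let $\tau>\theta$ be a fixed regular cardinal. Such cardinals are arbitrarily large, so it suffices to prove agreement below $\tau$. Put
$$S=\{\beta<\tau^+:\mathrm{cf}(\beta)=\tau\}.$$
By (F1), this set is computed identically in $R,W_0,W_1,V$. By Lemma 4, $\tau^+$ is fixed, $C\cap\tau^+$ is club, and every element of $S\cap C$ is fixed.

By Ulam's theorem in $R$, there is $g:\tau^+\to\tau$ such that $S\cap g^{-1}\{\eta\}$ is stationary for every $\eta<\tau$. By Lemma 5, there is a $\theta$-slalom $F\in R$ with $g\subseteq F$ and $j_0(F)=j_1(F)$. Define
$$h(\beta)=\sup(F_\beta\cap\tau)\quad(\beta<\tau^+),\qquad I=\{\xi<\tau:S\cap h^{-1}\{\xi\}\text{ is stationary}\}.$$
Then $g(\beta)\le h(\beta)<\tau$ for all $\beta$.

By (F1) and (F3), both $h$ and $I$ belong to $R$, and they are defined from $F$ and $\tau$ by the same formulas in $W_0$ and in $W_1$. The embeddings agree on these parameters and have the same target. Therefore
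$$j_0(h)=j_1(h)\quad\text{and}\quad j_0(I)=j_1(I).$$

The set $I$ is unbounded in $\tau$. Indeed, given $\eta<\tau$, the function $h$ takes at most $\tau$ values on the stationary set $S\cap g^{-1}\{\eta\}\subseteq\tau^+$. It is therefore constant on a stationary subset, with value at least $\eta$.

The embeddings agree on each $\xi\in I$. To see this, choose $\beta\in S\cap C$ with $h(\beta)=\xi$. Since $\beta$ is fixed,
$$j_0(\xi)=j_0(h)(\beta)=j_1(h)(\beta)=j_1(\xi).$$

Finally, every $\alpha<\tau$ is the order type of $I\cap\xi$ for some $\xi\in I$. Then $j_i(\alpha)$ is the order type of $j_i(I)\cap j_i(\xi)$, which does not depend on $i$. ∎

## 5. Assembling a ground

This section does not involve the embeddings. The argument follows Usuba's proof that the grounds are downward directed [U]. Claim 3 below is Hamkins's uniqueness argument, as presented in [L]. We give full details.

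**Proposition 11.** Let $\theta$ be an infinite cardinal and let $\mathcal E$ be a class of $\theta$-slaloms. Suppose that every function from an ordinal to the ordinals is contained in a member of $\mathcal E$. Then there is a ground
$$W\subseteq\bigcup_{F\in\mathcal E}L[F]$$
such that $V$ is a $\theta^+$-c.c. extension of $W$.

*Proof.* Let $\kappa=\theta^+$. Recall that all cardinalities and successors are those of $V$. Call a set of ordinals *small* if it has size at most $\kappa$. Equivalently, its order type is below the ordinal $\kappa^+$, so every inner model can recognize its small sets.

Let $\lambda$ range over cardinals with $\lambda=\beth_\lambda>\theta$. Call an inner model $N$ of ZFC *$\lambda$-good* if it has the following property:

> Whenever $X,Y\in N$ have size less than $\lambda$ and $h:X\to Y$ is in $V$, there is a function $H\in N$ with $h(x)\in H(x)\subseteq Y$ and $|H(x)|\le\theta$ for all $x\in X$.

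If $N$ is $\lambda$-good and $\alpha<\lambda$, then every small $a\subseteq\alpha$ is contained in a small subset of $\alpha$ belonging to $N$. For nonempty $a$, this follows by applying goodness to a map $\kappa\to\alpha$ with range $a$.

**Claim 1.** For every $\lambda$ there is $F\in\mathcal E$ such that $L[F]$ is $\lambda$-good.

*Proof.* List all functions $\alpha\to\alpha$, for all $\alpha<\lambda$, as $\langle f_\xi:\xi<\lambda\rangle$. Using Gödel pairing, choose a single function $f$ on $\lambda$ with $f(\langle\xi,\beta\rangle)=f_\xi(\beta)$ whenever the right side is defined. Take $F\in\mathcal E$ containing $f$.

Since $F\in L[F]$, each $f_\xi$ is contained in a $\theta$-slalom belonging to $L[F]$. The case of general $X,Y$ follows, because $L[F]$ contains injections of $X$ and $Y$ into some $\alpha<\lambda$. ∎

**Claim 2.** Let $N$ be $\lambda$-good, let $\alpha<\lambda$, and let $A\subseteq\alpha$. If $A\cap a\in N$ for every small $a\subseteq\alpha$ in $N$, then $A\in N$.

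*Proof.* Let $P\in N$ be the set of small subsets of $\alpha$ in $N$. Apply goodness to the map $a\mapsto A\cap a$ from $P$ to $P$. We obtain $T\in N$ such that, for all $a\in P$,
$$A\cap a\in T(a)\subseteq\mathcal P(a)\quad\text{and}\quad|T(a)|\le\theta .$$

Prune $T$ by transfinite recursion in $N$. At successor stages, remove $u$ from $T(a)$ if either of the following holds:

- $u\cap c\notin T(c)$ for some $c\subseteq a$ in $P$;
- for some $b\supseteq a$ in $P$, no $v\in T(b)$ satisfies $v\cap a=u$.

At limit stages take intersections. By induction, $A\cap a$ is never removed from $T(a)$. Replace $T$ by the value at which the process stabilizes. Then for all $a\subseteq b$ in $P$, the restriction map $v\mapsto v\cap a$ sends $T(b)$ onto $T(a)$.

We show that there is $a\in P$ such that this map is injective for every $b\supseteq a$ in $P$. If not, construct in $N$ an increasing sequence $\langle a_\xi:\xi<\kappa\rangle$ in $P$, taking unions at limits, such that no map $T(a_{\xi+1})\to T(a_\xi)$ is injective. Its union $b$ is in $P$.

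Since $|T(b)|<\kappa$ and $\kappa$ is regular, the map $T(b)\to T(a_\xi)$ is injective for some $\xi$. This map factors through the surjection $T(b)\to T(a_{\xi+1})$. Hence $T(a_{\xi+1})\to T(a_\xi)$ is injective, a contradiction.

Fix such an $a$. For every $b\supseteq a$ in $P$, the set $A\cap b$ is the unique $v\in T(b)$ with $v\cap a=A\cap a$. Thus $A$ is definable in $N$ from $T$, $a$ and $A\cap a$. ∎

**Claim 3.** If $N$ and $N'$ are $\lambda$-good and have the same subsets of $\kappa^{++}$, then $N\cap V_\lambda=N'\cap V_\lambda$.

*Proof.* Fix $\alpha<\lambda$ and a small $a\subseteq\alpha$ in $N$. Build an increasing sequence $\langle b_\xi:\xi<\kappa^+\rangle$ of small subsets of $\alpha$ containing $a$, with $b_\xi\in N$ for even $\xi$ and $b_\xi\in N'$ for odd $\xi$. Let $b$ be its union.

For any small $c$, we have $b\cap c=b_\xi\cap c$ for all sufficiently large $\xi$. So $b\in N\cap N'$ by Claim 2. The order type of $b$ is less than $\kappa^{++}$. The image of $a$ under the collapse of $b$ is therefore a subset of $\kappa^{++}$ in $N$, and hence in $N'$. It follows that $a\in N'$.

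By symmetry, the two models have the same small subsets of $\alpha$. By Claim 2, they have the same subsets of $\alpha$. Since $\lambda=\beth_\lambda$, each model codes each of its sets of rank below $\lambda$ by a bounded subset of $\lambda$. The claim follows. ∎

There are only set many possible values of $\mathcal P(\kappa^{++})\cap L[F]$. By Claim 1 and Replacement, we can fix $r$ such that, for a proper class of $\lambda$, some $F\in\mathcal E$ satisfies
$$L[F]\text{ is }\lambda\text{-good}\quad\text{and}\quad\mathcal P(\kappa^{++})\cap L[F]=r .$$
For these $\lambda$, put $Q_\lambda=L[F]\cap V_\lambda$. By Claim 3, this does not depend on the choice of $F$. A $\lambda'$-good model is $\lambda$-good for $\lambda<\lambda'$, so Claim 3 also gives $Q_{\lambda'}\cap V_\lambda=Q_\lambda$.

Let $W=\bigcup_\lambda Q_\lambda$. This class is transitive, contains all ordinals, and is closed under the Gödel operations. It is almost universal, since $W\cap V_\beta\in W$ for all $\beta$. So $W$ satisfies ZF by [J, Theorem 13.9]. Each of its sets has a well-order in $W$, so it satisfies ZFC.

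By goodness, $W$ satisfies the hypothesis of Bukovský's theorem for $\kappa$. Hence $V$ is a $\kappa$-c.c. extension of $W$. ∎

## 6. Proofs of the theorems

**Proposition 12.** If Cov$(\theta)$ holds, then $j_0$ and $j_1$ agree on a ground $W\subseteq R$ such that $V$ is a $\theta^+$-c.c. extension of $W$.

*Proof.* Let $\mathcal E$ be the class of $\theta$-slaloms $F\in R$ with $j_0(F)=j_1(F)$. By Lemma 5, Proposition 11 applies to $\mathcal E$. The resulting ground $W$ is contained in $R$.

Let $x\in W$. For some $F\in\mathcal E$ and some ordinal $\xi$, the set $x$ is the $\xi$-th element in the canonical well-order of $L[F]$. Then $j_i(x)$ is the $j_i(\xi)$-th element of $L[j_i(F)]$. By Proposition 10, this does not depend on $i$. ∎

**Proof of Theorem 1(2).** Combine Proposition 12 with Corollary 7 or Corollary 9. ∎

**Proof of Theorem 1(1).** Suppose the embeddings disagree at an ordinal, say $j_0(\alpha)<j_1(\alpha)$. We deduce eventual SCH, which contradicts part 2. This reduction is Goldberg's [G, §3.2], and it uses a counting argument going back to Solovay [S]. We check that it works for grounds.

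Choose a fixed cardinal $\theta>\pi$. Let $B$ be the class of singular strong limit cardinals $\lambda>\theta$ with $2^\lambda>\lambda^+$. By (F1), it is the same in all four models. Suppose $B$ is a proper class, with increasing enumeration $\langle b_\xi:\xi\in\mathrm{Ord}\rangle$. Put $\lambda=b_{\alpha+1}$ and $\rho=\lambda^+$.

Since $B\cap\lambda$ is bounded in $\lambda$, Silver's theorem in $R$ gives $\mathrm{cf}^R(\lambda)=\omega$. Also, $j_i(\lambda)$ is the element with index $j_i(\alpha)+1$ of the class $B$ as defined in $M$. So $j_0(\lambda)<j_1(\lambda)$, and hence $j_0(\rho)<j_1(\rho)$.

There is an injection $z\in R$ from $\rho$ into the fixed ordinals. To find one, take a fixed cardinal $\mu>\rho$ and a club in $R$ contained in $C\cap\mu^+$, and use its points of $R$-cofinality $\omega$. Now consider
$$\{\xi<j_1(\rho):j_1(z)(\xi)\in\operatorname{ran}j_0(z)\}.$$
This set belongs to $M$ and has $M$-cardinality at most $j_0(\rho)$. It contains $j_1[\rho]$, because $j_1(z)(j_1(\xi))=z(\xi)=j_0(z)(j_0(\xi))$. As $j_1(\rho)$ is regular in $M$, we conclude that
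$$\gamma=\sup j_1[\rho]<j_1(\rho).$$

In $R$, choose cardinals $\lambda_n<\lambda$, for $n<\omega$, cofinal in $\lambda$. Write each $\beta<\rho$ as $\bigcup_{n<\omega}K(n,\beta)$ with $|K(n,\beta)|^R\le\lambda_n$, where $K\in R$. For some $n$, the set
$$\{\xi<\rho:j_1(\xi)\in j_1(K)(n,\gamma)\}$$
is unbounded in $\rho$. By (F3), it has an unbounded subset $A\in R$.

Let $a\subseteq A$ be a countable set of $R$. Then $j_1(a)=j_1[a]\subseteq j_1(K)(n,\gamma)$. By elementarity, $a\subseteq K(n,\beta)$ for some $\beta<\rho$. Computing in $R$,
$$2^\lambda=\lambda^\omega\le|[A]^\omega|\le\rho\cdot2^{\lambda_n}=\lambda^+ .$$
This contradicts $\lambda\in B$. So $B$ is a set, and eventual SCH holds. ∎

**Proof of Theorem 2.** By Theorem 1(2), the two embeddings agree on a ground. By GA, that ground is $V$.

Suppose ultrafilters $U_0,U_1$ have the same ultrapower embedding $j$, and let $a_i=[\mathrm{id}]_{U_i}$. Write $a_1=j(f)(a_0)$ and $a_0=j(g)(a_1)$. Then $f_*U_0=U_1$, and $g\circ f$ is the identity on a set in $U_0$. So the ultrafilters are isomorphic. If both are normal measures, both are derived from $j$ using its critical point, so they are equal.

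Finally, suppose the embeddings exist in a set-forcing extension $V[G]$. Eventual SCH is preserved by set forcing, by Silver's theorem and (F1). In either case we may therefore apply Theorem 1(2) in $V[G]$, with $W_0=W_1=V$. The embeddings agree on a ground $W\subseteq V$ of $V[G]$. By the intermediate model theorem, $W$ is a ground of $V$, so $W=V$. ∎

**Proof of Theorem 3.** Here $R=V$ and $\pi=\omega$. By Theorem 1(1), $j_0(\delta)=j_1(\delta)$, so Corollary 7 gives Cov$(\delta)$. Proposition 12 gives $V=W[G]$, where $G$ is generic for a $\delta^+$-c.c. complete Boolean algebra $\mathbb B$ of $W$, and the embeddings have a common restriction $j$ to $W$.

Put $N=\bigcup_\alpha j(W\cap V_\alpha)$. The class $W$ is definable from a parameter $p$. For each $i$, the same formula defines $N$ in $M$ from $j_i(p)$. By elementarity, $j:W\to N$ is elementary, $j_i(G)$ is $N$-generic for $j(\mathbb B)$, and $M=N[j_i(G)]$. The Vopěnka–Hájek theorem supplies the automorphism. ∎

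## 7. Consequences and the remaining case

The *Weak Ultrapower Axiom* says that for any ultrapower embeddings $j_i:V\to M_i$, $i=0,1$, there are internal ultrapower embeddings $k_i:M_i\to N$ into a common model. The *Ultrapower Axiom* requires in addition that $k_0\circ j_0=k_1\circ j_1$. By [BG], the two are not equivalent in general.

**Corollary 13.** Under GA, the Weak Ultrapower Axiom is equivalent to the Ultrapower Axiom.

*Proof.* The compositions $k_i\circ j_i$ are ultrapower embeddings of $V$ into $N$. They are equal by Theorem 2(1). ∎

We also obtain a Kunen inconsistency for ultrapowers, in contrast with the non-rigid ultrapower of [BG]. The embedding $k$ below need not be a class of $M$.

**Corollary 14.** Assume GA and eventual SCH. If $j:V\to M$ is the ultrapower by a countably complete ultrafilter $U$, then every elementary $k:M\to M$ is the identity.

*Proof.* By Theorem 2(2), $k\circ j=j$. Write $k([\mathrm{id}]_U)=[f]_U$. Then $f_*U=U$, so $f$ is the identity on a set in $U$ [CN, Theorem 9.2]. Thus $k$ fixes $[\mathrm{id}]_U$ and every element of the range of $j$. These generate $M$. ∎

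**The remaining case.** Suppose GA holds and $j_0,j_1:V\to M$ are distinct. By Theorem 2(1), they are not both extender embeddings. By Theorem 1(1), they have a common critical point $\kappa$. By Proposition 12, Cov$(\theta)$ fails for every $\theta$.

Let $D$ be the class from Lemma 8. If $\lambda\in D$ has cofinality $\omega$, then $\lambda$ is fixed. For $\xi<\kappa$ we have $j_i(\lambda^{+\xi})=(\lambda^{+\xi})^M\le\lambda^{+\xi}$, so $\lambda^{+\xi}$ is fixed too. Lemma 8 therefore gives
$$2^\lambda\ge\lambda^{+\kappa}\quad\text{for every }\lambda\in D\text{ of cofinality }\omega .$$
So a counterexample to uniqueness under GA would require SCH to fail, with a gap of at least a measurable cardinal, at every point of countable cofinality in a closed unbounded class. I have not ruled this out.
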